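\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tb}{\mathrm{tb}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\tbm}{\mathrm{tb}_{\max}}
\newcommand{\slm}{\mathrm{sl}_{\max}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Genus Two Mutation and the Braid Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single genus two mutation can change the braid index of a knot by an arbitrarily large amount, while mutation along a torus never changes it. We also construct Conway mutants which are distinguished by the classical invariants of their Legendrian realizations. The proofs rely on convex surface theory and on Legendrian graphs.
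\end{abstract}
\maketitle

\section{Introduction}

Mutant knots are hard to tell apart, and for this reason mutation is a standard test for knot invariants. A Conway mutation rotates a ball whose boundary meets the knot in four points. A genus two mutation cuts $S^3$ along a closed genus two surface disjoint from the knot and reglues by the hyperelliptic involution. Every Conway mutation of a knot is a composition of at most two genus two mutations \cite{Ruberman,DGST}. If the surface bounds a handlebody containing the knot $K$, then the involution extends to an involution $\tau$ of the handlebody, and the mutant is $\tau(K)$. This case is called a \emph{genus two handlebody mutation}.

It is a basic problem to decide which invariants survive this operation. It preserves the simplicial volume \cite{Ruberman}, the Alexander polynomial and the Levine--Tristram signatures \cite{CooperLickorish}, and the colored Jones polynomials \cite{DGST}. On the other hand, Dunfield, Garoufalidis, Shumakovitch and Thistlethwaite \cite{DGST} showed that it can change the HOMFLY-PT polynomial and Khovanov homology, and Morton and Ryder \cite{MortonRyder} showed that it can change the Kauffman polynomial.

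Less is known about the braid index $b(K)$ and the arc index $\alpha(K)$. The HOMFLY-PT and Kauffman polynomials only bound these numbers from below, so the results above do not decide their behavior. Jin and Lee \cite{JinLee} verified that Conway mutation preserves the arc index in several families of Montesinos knots. To our knowledge, no pair of mutant knots with different braid indices was known, for any kind of mutation. Our main result settles the question for the braid index and genus two mutation. We write $\tbm$ and $\slm$ for the maximal Thurston--Bennequin invariant and the maximal self-linking number.

\begin{theorem}\label{thm:main}
For every $N\geq1$ there are knots $K$ and $K'$, related by one genus two handlebody mutation, such that
$$
b(K')=b(K)+2N,\qquad \slm(K')=\slm(K)-2N,
$$
while $\alpha(K')=\alpha(K)$ and $\tbm(K')=\tbm(K)$.
\end{theorem}

Together with the invariance results quoted above, this has the following immediate consequence.

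\begin{corollary}
Knots with the same colored Jones polynomials, Alexander polynomial, Levine--Tristram signatures, simplicial volume and arc index can have braid indices that are arbitrarily far apart.
\end{corollary}

The same method shows that Conway mutation can change the set of pairs $(\tb,\rot)$ realized by a knot type.

\begin{theorem}\label{thm:conway}
For every $M\geq1$ there are Conway mutant knots $K$ and $K'$ with $\tbm(K)=\tbm(K')$ such that
$$|\rot(\LL)|\geq|\rot(\LL')|+M$$
for all maximal $\tb$ Legendrian realizations $\LL$ of $K$ and $\LL'$ of $K'$.
\end{theorem}

Our knots lie in a neighborhood of a trivalent graph with trefoils tied in its edges. The trefoils force every Legendrian realization of the knot into a standard neighborhood of a Legendrian realization of the graph. There we bound the classical invariants by passing to a covering space. For a theta graph, this gives an exact formula for the braid index (Theorem \ref{thm:formula}). The formula contains the absolute value of a turning number. In our examples this number is a sum of two terms, and the mutation changes the sign of one of them. These examples are satellite knots, and we do not decide whether genus two mutation can change the arc index.

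We also show that the genus in Theorem \ref{thm:main} cannot be lowered. A \emph{genus one mutation} reglues along a torus in the knot complement by the elliptic involution. For a satellite knot, it reverses the orientation of the companion.

\begin{proposition}\label{prop:torus}
Knots related by a genus one mutation realize the same pairs $(\tb,\rot)$, and they have the same braid index and the same arc index.
\end{proposition}

The results we quote are stated in Section \ref{sec:prelim}, and all proofs are given in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{EH01,Giroux91,Honda} for the basic theory of Legendrian knots and convex surfaces. Knots are oriented, $K^*$ is the mirror image of $K$, and contact structures are positive and co-oriented. All tight contact structures on $S^3$ are isotopic \cite{Eliashberg}, so we may keep a smooth object fixed and vary the tight contact structure. Reversing either the co-orientation or the orientation of a Legendrian knot preserves $\tb$ and changes the sign of $\rot$. Every transverse knot is the push-off of a Legendrian knot. Hence $\slm(K)$ is the maximum of $\tb(\LL)-\rot(\LL)$ over the Legendrian realizations $\LL$ of $K$.

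\begin{theorem}[Bennequin, \cite{Bennequin}]\label{thm:bennequin}
A Legendrian knot $\LL$ of genus $g$ in the tight $S^3$ satisfies $\tb(\LL)+|\rot(\LL)|\leq 2g-1$.
\end{theorem}

The next theorem turns the two indices into contact invariants. Its first equality follows from the generalized Jones conjecture, which was also proved by LaFountain and Menasco \cite{LaFountainMenasco}.

\begin{theorem}[Dynnikov--Prasolov, \cite{DP}]\label{thm:DP}
For every knot $K$,
$$\slm(K)+\slm(K^*)=-2b(K),\qquad \tbm(K)+\tbm(K^*)=-\alpha(K).$$
\end{theorem}

We need two results about trefoils.

\begin{theorem}[Etnyre--Honda, \cite{EH01,EH03}]\label{thm:sums}
The invariant $\tbm+1$ is additive under connected sum. It equals $-5$ for the left-handed trefoil and $2$ for the right-handed trefoil.
\end{theorem}

\begin{theorem}[Uniform Thickness, Etnyre--Honda, {\cite[Theorem 1.2]{EH05}}]\label{thm:UTP}
Every solid torus in the tight $S^3$ whose core is a negative torus knot can be thickened to a standard neighborhood of a maximal $\tb$ Legendrian realization of that knot.
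\end{theorem}

Let $\gamma$ be a Legendrian multicurve on a surface $\Sigma$, and suppose that the contact planes twist negatively relative to $\Sigma$ along each component. Then $\Sigma$ can be made convex by a $C^0$-small perturbation fixing $\gamma$. A component with twisting $-k$ then meets the dividing set in $2k$ points \cite{EH01,Honda}. In a tight manifold, a convex sphere has connected dividing set. By Giroux's Flexibility Theorem \cite{Giroux91}, convex surfaces with the same dividing set can be perturbed to have the same characteristic foliation. We use the following classification results.

\begin{theorem}[Eliashberg, \cite{Eliashberg}]\label{thm:ball}
Two tight contact structures on $B^3$ which agree near the convex boundary are isotopic relative to the boundary.
\end{theorem}

\begin{theorem}[Honda, \cite{Honda,HondaFactoring}]\label{thm:solidtorus}
Let $V$ be a tight solid torus with convex boundary.
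\begin{enumerate}
\item $V$ is the union of a solid torus $V_0$, whose convex boundary has two dividing curves, and a nonrotative layer $A\times S^1$. On this layer the contact structure is $S^1$-invariant and is determined by the dividing set of the annulus $A$. This dividing set consists of two arcs crossing $A$, together with arcs that have both ends on $\partial V$.
\item If $\partial V$ has two dividing curves, then the contact structure is determined, up to isotopy, by the characteristic foliation on $\partial V$ and the relative Euler class. The latter is given by the rotation number of an oriented Legendrian meridian.
\end{enumerate}
\end{theorem}

Finally, a graph is \emph{Legendrian} if its edges are Legendrian arcs with distinct outgoing directions at each vertex; see \cite{OP}. Its \emph{ribbon} $R$ is a thin oriented surface which has the graph as its spine and is tangent to the contact planes along it. The graph has a \emph{standard neighborhood} $R\times[-1,1]$ with convex boundary, whose dividing set is $\partial R\times\{0\}$. This contact handlebody depends only on the surface $R$. When $R$ is an annulus, it is the standard neighborhood of a Legendrian knot.

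Our Legendrian graphs are built from the arcs
$$
m_\varphi=\{(\cos s,\,e^{i\varphi}\sin s)\mid 0\leq s\leq\pi\}\subset S^3\subset\mathbb{C}^2 .
$$
They are Legendrian for the standard contact structure, and they are the meridians of a sphere with poles $(\pm1,0)$. Two opposite meridians form the standard Legendrian unknot. By symmetry, the contact planes twist by $-1/2$ relative to the sphere along each $m_\varphi$. Thus any two of these arcs form an unknot with $\tb=-1$.

\section{The effect of mutation}\label{sec:proofs}

We start with genus one mutation, since its proof is independent of the rest.

\begin{proof}[Proof of Proposition \ref{prop:torus}]
The torus bounds a solid torus $V$, and the elliptic involution extends to an involution $\tau$ of $V$. If $K\not\subset V$, the mutation does not change $K$. So assume that $K\subset V$, and let $K'$ be $\tau(K)$ with the reversed orientation.

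Let $\LL$ be a Legendrian realization of $K$. We may assume that $\LL$ lies in the interior of $V$ and that $\partial V$ is convex. Write $V=V_0\cup(A\times S^1)$ as in Theorem \ref{thm:solidtorus}. If $A$ has more than two dividing arcs, choose an outermost boundary-parallel one. Enlarge $A$ by an outer collar in which one endpoint of this arc is joined to the adjacent endpoint of another arc, while the remaining endpoints continue straight across. This creates no closed curve and reduces the number of arcs. After finitely many steps only two crossing arcs are left, and the corresponding $S^1$-invariant layer is an invariant neighborhood of $\partial V_0$. Hence $V$ has a contact embedding into $V_0$ with an invariant collar attached, and this embedding is smoothly isotopic to the inclusion. We may therefore assume that $\partial V$ has two dividing curves.

Put $\partial V$ in standard form with meridional rulings. Choose $\tau$ so that it preserves the characteristic foliation and exchanges the positive and negative regions. Push the contact structure forward by $\tau$ and reverse its co-orientation. Since $\tau$ reverses the meridian, each of these two steps changes the sign of the relative Euler class. By Theorem \ref{thm:solidtorus}, $\tau$ is isotopic to a contactomorphism $\phi$ of $V$ which reverses the co-orientation.

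For a Legendrian knot $\mathcal{J}\subset V$, let $\Phi(\mathcal{J})$ be $\phi(\mathcal{J})$ with the reversed orientation. The map $\tau$ preserves linking numbers in $V$, so $\Phi$ preserves $\tb$. It also preserves the winding number $w$ in $V$. The two reversals have cancelling effects on $\rot$. Thus $\Phi$ changes $\rot$ by $dw$, where the integer $d$ compares a trivialization of the contact planes with its image. Applying $\Phi$ repeatedly to a Legendrian core of $V$, we see from Theorem \ref{thm:bennequin} that $d=0$. So $\Phi(\LL)$ realizes $K'$ and has the same classical invariants as $\LL$.

The argument is symmetric in $K$ and $K'$, and it also applies to their mirror images. Theorem \ref{thm:DP} finishes the proof.
\end{proof}

In Subsections \ref{subsec:normal} and \ref{subsec:inside} we work with an arbitrary trivalent graph. We apply the results to a theta graph in Subsection \ref{subsec:theta}, and to a graph crossing a Conway sphere in Subsection \ref{subsec:conway}.

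\subsection{The dividing curves on the handlebody}\label{subsec:normal}

Let $G\subset S^3$ be a connected trivalent graph, and let $F$ be an oriented surface with spine $G$. The handlebody $H=F\times[-1,1]$ consists of a ball for each vertex and a tube for each edge. Let $D_e$ be a meridian disk of the tube of the edge $e$.

\begin{definition}
A \emph{model} of $G$ is a tight contact structure $\xi$ on $S^3$ for which $G$ is Legendrian and $\xi$ is tangent to $F$ at the vertices. The \emph{sign} of a vertex records whether the orientations of $\xi$ and $F$ agree there. We write $t(e)\in\frac12\mathbb{Z}$ for the twisting of $\xi$ relative to $F$ along $e$.
\end{definition}

For an edge path $c$, let $t(c)$ be the sum of the numbers $t(e)$ along $c$, counted with multiplicity. It is an integer exactly when the endpoints of $c$ have the same sign.

We say that a knot is \emph{tied in} an edge if some ball meets $G$ in a subarc of that edge with the given knot type. The next lemma adapts to graphs the use of uniform thickness for satellite knots in \cite{EH05,EV}.

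\begin{lemma}\label{lem:normal}
Suppose that a left-handed trefoil is tied in every edge of $G$, in disjoint balls. Let $K$ be a knot in the interior of $H$. For every Legendrian realization of $K$ there is a model of $G$ such that
\begin{itemize}
\item $H$ is a standard neighborhood of $G$, and
\item $K$ is isotopic in $H$ to a Legendrian knot with the same $\tb$ and $\rot$ as the given realization.
\end{itemize}
\end{lemma}

\begin{proof}
Pull back the contact structure so that $K$ itself is the given Legendrian realization. The ball containing the trefoil on $e$ contains a copy $E_e$ of the trefoil exterior disjoint from $H$. The closure of the complement of $E_e$ is a solid torus whose core is the left-handed trefoil. A meridian of this solid torus is joined to $\partial D_e$ by an annulus outside $H$.

By Theorem \ref{thm:UTP}, we can shrink $E_e$ so that its complement is a standard neighborhood of a Legendrian knot. A meridional ruling curve on $\partial E_e$ then has $\tb=-1$. The sets $E_e$ and the annuli are pairwise disjoint and miss $K$. So, after an isotopy of the contact structure supported away from $K$, every $\partial D_e$ is Legendrian with $\tb=-1$.

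Make $\partial H$ convex relative to these curves, and make the disks $D_e$ convex. Each $D_e$ has a single dividing arc. The disks cut $H$ into tight balls, one for each vertex. After rounding the edges, the dividing set of such a ball is one curve, which passes once through each of the three disks. Hence the dividing set on the corresponding pair of pants in $\partial H$ consists of three arcs, one for each pair of boundary circles.

It follows that the dividing set of $\partial H$ is isotopic to the boundary of a surface $R$ obtained from $F$ by adding half twists to its bands. The surface $R$ is parallel to the positive region of $\partial H$, which orients it. The standard neighborhood with ribbon $R$ has the same dividing sets on $\partial H$ and on the disks $D_e$. By Giroux's Flexibility Theorem and Theorem \ref{thm:ball}, the two contact structures on $H$ are isotopic. The perturbations of $\partial H$ take place in a collar disjoint from $K$, and the remaining isotopy moves $K$ within $H$.
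\end{proof}

\subsection{Inside the handlebody}\label{subsec:inside}

By a \emph{walk} we mean an oriented closed edge path in $G$ without backtracking. In a model, rounding the corners of a walk $c$ gives an immersed Legendrian curve, whose rotation number we denote by $\rot(c)$.

Trivialize $\xi$ so that the edges meet at angles $2\pi/3$. Then $\rot(c)$ is a sum of local terms. Each passage along a directed edge contributes the rotation of its tangent vector, and this changes sign with the direction. Each passage through a vertex contributes $1/6$ or $-1/6$, according to whether $c$ turns left or right in the oriented contact plane. We call $c$ \emph{balanced} if it traverses each edge equally often in the two directions. In this case the edge terms cancel, so
\begin{equation}\label{eq:turns}
\rot(c)=\tfrac16\bigl(\#\{\text{left turns}\}-\#\{\text{right turns}\}\bigr).
\end{equation}

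\begin{definition}
A knot $K\subset H$ is \emph{braided} if, after an isotopy in $H$, it meets each tube in a braid, and meets each ball in disjoint arcs on $F$, each of which joins two different tubes.
\end{definition}

A braided knot follows a walk $c$. The direction normal to $F$ gives it a framing, which we regard as an integer $f(K)$ by comparing it with the Seifert framing. The covering argument in the next proof goes back to Kanda \cite{Kanda} and Giroux \cite{Giroux01}.

\begin{lemma}\label{lem:upper}
Let $H$ be a standard neighborhood of $G$ in some model, and let $K$ be a braided knot following $c$. Every Legendrian knot $\LL$ isotopic to $K$ in $H$ satisfies
$$
\tb(\LL)+|\rot(\LL)-\rot(c)|\leq f(K)+t(c).
$$
\end{lemma}

\begin{proof}
Consider the covering of $H$ which corresponds to the cyclic subgroup generated by $c$. Since $c$ does not backtrack, the preimage of $G$ is a cycle $Z$ mapping onto $c$, with trees attached. The knot $K$ has a closed lift which follows $Z$ once. This lift meets each ball and tube along $Z$ in one unknotted arc. It is therefore isotopic to $Z$, by an isotopy respecting the framings given by $F$.

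Lift the isotopy from $K$ to $\LL$, and let $\widetilde{\LL}$ be the resulting lift of $\LL$. Both isotopies lie in the part $U$ of the covering which corresponds to a finite connected subgraph containing $Z$. The ribbon of this subgraph is an annulus with core $Z$, so $U$ is a standard neighborhood of $Z$.

Embed $U$ in the tight $S^3$ so that $Z$ becomes the unknot with $\tb=-1$ and $\rot=0$. Relative to the framing given by $F$, the contact framing is $t(c)$ on $Z$ and $\tb(\LL)-f(K)$ on $\widetilde{\LL}$. The two curves are homologous in $U$, so the difference of their rotation numbers does not depend on the trivialization over $U$. Thus $\widetilde{\LL}$ becomes an unknot with
$$
\tb=-1+\tb(\LL)-f(K)-t(c),\qquad \rot=\rot(\LL)-\rot(c).
$$
The claim follows from Theorem \ref{thm:bennequin}.
\end{proof}

We next show that this bound is attained.

\begin{lemma}\label{lem:lower}
Let $K$ be a braided knot following $c$. There is a number $t_0$, independent of the embedding of $H$ in $S^3$, with the following property. If a model has $t(e)\leq t_0$ for every edge $e$, then $K$ has a Legendrian realization with
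\begin{equation}\label{eq:sharp}
\tb=f(K)+t(c),\qquad \rot=\rot(c).
\end{equation}
Moreover, in any model, every walk $c$ is followed by some braided Legendrian knot satisfying \eqref{eq:sharp}.
\end{lemma}

\begin{proof}
Near a vertex, use a Darboux chart with contact form $dz+x\,dy-y\,dx$ in which the edges are rays in the plane $z=0$. Draw the disjoint arcs of $K$ in this plane, close to the rays, and lift them to Legendrian arcs. Since their projections are disjoint, the lifts are vertically isotopic to the planar arcs.

Identify a neighborhood of each edge with a neighborhood of the zero section in $J^1[0,1]$. We join the endpoints of the arcs by $1$-jets of functions. After a small perturbation, the prescribed values of these functions at each end are distinct. Every positive braid is then realized by functions whose graphs cross transversely.

Let $\beta_e$ be the braid of $K$ in the tube of $e$, measured relative to $F$. In the jet coordinates, the braid we need is $\beta_e$ with $-2t(e)$ positive half twists added. At each end there is also a correction, with at most one crossing for each pair of strands, which reorders the strands by their function values. By Garside's theorem \cite{Garside}, this braid is positive once $-t(e)$ exceeds a bound depending only on $\beta_e$.

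Along the resulting Legendrian knot, the contact framing differs from the framing given by $F$ by $t(e)$ for each passage along $e$. Its tangent direction follows that of $c$. This gives \eqref{eq:sharp}. For the last statement, we only need positive braids which induce the permutations prescribed by $c$, and these always exist.
\end{proof}

\subsection{The theta graph}\label{subsec:theta}

Let $G$ be the planar theta graph, with vertices $u,v$ and edges $1,2,3$, and let $F$ be its neighborhood in the plane. We write a walk as a cyclic word $i_1i_2\cdots i_\ell$ in the edges. Consecutive letters are distinct, and the edges are traversed alternately from $u$ to $v$ and from $v$ to $u$. Define $\varepsilon_k=\pm1$ by $i_{k+1}\equiv i_k+\varepsilon_k \pmod 3$. We call
$$
r=\frac16\sum_{k=1}^{\ell}\varepsilon_k
$$
the \emph{turning number} of the walk.

For $n\geq1$, let $G_n$ be obtained by tying $n$ left-handed and $n$ right-handed trefoils in each edge, in any order. We let $F$ follow these trefoils with the zero framing. This re-embeds $H$ in $S^3$, and we write $K_n$ for the image of a knot $K\subset H$.

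\begin{theorem}\label{thm:formula}
Let $K\subset H$ be a braided knot following a balanced walk of length $\ell$ and turning number $r$. For all sufficiently large $n$,
$$
\tbm(K_n)=f(K_n)-\frac{(6n+1)\ell}{2},\qquad \slm(K_n)=\tbm(K_n)+|r|,
$$
and
$$
\alpha(K_n)=(6n+1)\ell,\qquad b(K_n)=\frac{(6n+1)\ell}{2}-|r|.
$$
\end{theorem}

\begin{proof}
Let $c$ be the walk, and suppose that it traverses the edge $i$ exactly $w_i$ times. For $\{i,j,k\}=\{1,2,3\}$, the number of turns between $i$ and $j$ at either vertex is $m_{ij}=(w_i+w_j-w_k)/2$. These three numbers add up to $\ell/2$. Let $\mu$ be the smallest of them.

Let $d_u$ and $d_v$ be the sums of the $\varepsilon_k$ over the turns at $u$ and at $v$. Since $c$ is balanced, the number of turns from $i$ to $i+1$ at a given vertex, minus the number from $i+1$ to $i$, does not depend on $i$. Hence
$$|d_u|\leq3\mu,\qquad |d_v|\leq3\mu,\qquad d_u+d_v=6r.$$

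Consider any model of $G_n$. Two edges form a connected sum of $2n$ left-handed and $2n$ right-handed trefoils, on which $F$ induces the Seifert framing. Theorem \ref{thm:sums} gives
\begin{equation}\label{eq:cycles}
t(i)+t(j)\leq-(6n+1)\qquad(i\neq j).
\end{equation}
We also have $t(c)=\sum_{i<j}m_{ij}\bigl(t(i)+t(j)\bigr)$. In the plane, the edges have opposite cyclic orders at $u$ and $v$. There are two cases.

\begin{itemize}
\item Suppose that $u$ and $v$ have opposite signs. Then the edges have the same cyclic order in the two contact planes, and \eqref{eq:turns} gives $\rot(c)=\pm(d_u+d_v)/6=\pm r$. By \eqref{eq:cycles}, $t(c)\leq-(6n+1)\ell/2$.
\item Suppose that $u$ and $v$ have the same sign. Then $|\rot(c)|=|d_u-d_v|/6\leq\mu$. All $t(i)$ are integers, so the three left-hand sides in \eqref{eq:cycles} have an even sum. The three right-hand sides have an odd sum, so one of the inequalities is strict. Thus $t(c)\leq-(6n+1)\ell/2-\mu$.
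\end{itemize}

In both cases,
$$
t(c)\leq-\frac{(6n+1)\ell}{2},\qquad t(c)+|\rot(c)|\leq-\frac{(6n+1)\ell}{2}+|r|.
$$
By Lemmas \ref{lem:normal} and \ref{lem:upper}, the stated values are upper bounds for $\tbm(K_n)$ and $\slm(K_n)$.

To attain them, take three of the arcs $m_\varphi$ and tie maximal $\tb$ Legendrian trefoils in them. This is a model of $G_n$ with $t(i)=-3n-\frac12$ for each $i$, so it belongs to the first case. Choose the co-orientation for which $\rot(c)=-|r|$. For large $n$, Lemma \ref{lem:lower} gives a Legendrian realization attaining both bounds.

The mirror image of $G_n$ is a graph of the same kind. In its neighborhood, $K_n^*$ is braided and follows the same word. The two formulas therefore hold for $K_n^*$ as well, with $f(K_n^*)=-f(K_n)$. Theorem \ref{thm:DP} now gives $\alpha(K_n)$ and $b(K_n)$.
\end{proof}

It remains to find a mutation which changes $|r|$.

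\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the following three edge paths from $u$ to $v$:
$$
\gamma_1=1,\qquad \gamma_2=2,\qquad \gamma_3=312323123\,(123)^{2N-2}.
$$
The path $\gamma_i$ begins and ends with the letter $i$. The path $\gamma_3$ has length $6N+3$. Only one of its $6N+2$ turns has $\varepsilon=-1$, so their sum is $6N$. Comparing the letters in odd and even positions shows that $\gamma_3$ is homologous to $\gamma_2$ relative to its endpoints.

Embed a second theta graph $W$ in $H$, with one vertex in each ball of $H$, so that its $i$th edge follows $\gamma_i$. We arrange that $W$ meets each ball in a tripod and disjoint arcs on $F$, and meets each tube in a braid. Let $H_W$ be a thin neighborhood of $W$. Identify it with a neighborhood of a planar theta graph, so that the planar surface agrees with $F$ near the vertices of $W$.

In this planar picture, the hyperelliptic involution $\tau$ of $H_W$ is the rotation by $\pi$ about the line through the midpoints of the three edges. It reverses each edge and takes braided knots to braided knots. A knot braided in $H_W$ is also braided in $H$, because its braids and the twisting of the bands can be slid into the tubes of $H$.

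Let $J$ be a knot braided in $H_W$ which follows the cyclic word
$$
x=(312)^{2N}\,32
$$
in the edges of $W$, starting at the vertex near $u$. Set $J'=\tau(J)$. The word $x$ has length $6N+2$. Only one of its turns has $\varepsilon=-1$, so their sum is $6N$. The letter $3$ occurs $N+1$ times in odd positions and $N$ times in even positions.

The walk of $J$ in $G$ is obtained from $x$ by substituting $\gamma_i$ for each letter $i$ in an odd position, and the reverse of $\gamma_i$ for each letter $i$ in an even position. For $J'$, the roles of odd and even positions are exchanged. The two walks have the same length $\ell=(6N+2)(2N+2)$. Their homology classes are $\pm(\gamma_3-\gamma_2)=0$, so they are balanced.

The turns between consecutive paths $\gamma_i$ have the same values of $\varepsilon$ as the turns of $x$. Reversing $\gamma_3$ changes the sign of its contribution. Hence the turning numbers $r$ of $J$ and $r'$ of $J'$ satisfy
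$$
6r=6N+6N\bigl((N+1)-N\bigr)=12N,\qquad 6r'=6N-6N\bigl((N+1)-N\bigr)=0.
$$

Take $n$ large enough for Theorem \ref{thm:formula} to apply to both knots, and put $K=J_n$ and $K'=J'_n$. They are related by mutation in the re-embedded handlebody $H_W$. We obtain
$$
\alpha(K)=\alpha(K')=(6n+1)\ell,\qquad b(K)=\frac{(6n+1)\ell}{2}-2N,\qquad b(K')=\frac{(6n+1)\ell}{2}.
$$

The claims about $\tbm$ and $\slm$ follow once we know that $f(K)=f(K')$. Linking numbers of curves in $H_W\subset S^3$ differ from those in the planar picture by a bilinear form on $H_1(H_W)$. In the planar picture $\tau$ is a rotation, and it acts on $H_1(H_W)$ by $-1$. So it preserves linking numbers, and the planar framings of $K$ and $K'$ are equal. Passing from the planar framing to $f$ adds a fixed amount for each passage along a given edge of $W$. The two knots traverse each edge of $W$ equally often, so $f(K)=f(K')$.
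\end{proof}

\subsection{Across a Conway sphere}\label{subsec:conway}

For Conway mutation we use two theta graphs, one on each side of the sphere. The point is to join them so that, for maximal $\tb$, the signs on one side determine the signs on the other.

\begin{proof}[Proof of Theorem \ref{thm:conway}]
Start with the four arcs $m_\varphi$ for $\varphi=0,\frac{\pi}{2},\pi,\frac{3\pi}{2}$. We call them the legs $1,2,3,4$. Let $B$ be a small round ball about the pole $(1,0)$. The rotation $\varrho(z_1,z_2)=(z_1,-z_2)$ preserves $B$ and the co-oriented contact structure, and it exchanges opposite legs.

Split each pole into two trivalent vertices joined by a short Legendrian edge, with the legs $1,2$ at one end and the legs $3,4$ at the other. We do this $\varrho$-equivariantly and without changing the ribbon. Call the new edges $h\subset B$ and $\bar h$. Any two legs $i,j$ lie on a unique embedded cycle $z_{ij}$ using no other leg, and this cycle is an unknot with $\tb=-1$.

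Let $\theta$ be the Legendrian graph formed by three of the arcs $m_\varphi$. Its three cycles are unknots with $\tb=-1$, and its ribbon is a punctured torus. One edge of $\theta$, together with short pieces of the four adjacent ends of the other edges, is a Legendrian tree. The edge $h$, together with short pieces of the four legs, is a Legendrian tree with an isomorphic ribbon. The standard neighborhoods of these trees are Darboux balls. So we can place a copy of $\theta$ in $B$ and carry the first tree onto the second by a contact isotopy of $B$. Perturb the rest of this copy so that it branches off the legs at four new trivalent vertices and is otherwise disjoint from them. Attach a second copy $\bar\theta$ along $\bar h$ in the same way, outside $B$.

Finally, tie a maximal $\tb$ left-handed trefoil in every edge, away from $\partial B$. For the four edges which cross $\partial B$, we tie it outside $B$. Let $G$ be the resulting Legendrian graph and let $F$ be its ribbon. The standard contact structure is a model of $G$ with $t=0$ on all edges. By Theorem \ref{thm:sums}, the six cycles $z_{ij}$ and the six cycles of $\theta$ and $\bar\theta$ have maximal $\tb$ in this model. Hence, in every model,
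\begin{equation}\label{eq:twelve}
t(z)\leq0\qquad\text{for each of these twelve cycles } z.
\end{equation}

Let $\lambda$ be the walk parallel to the boundary of the ribbon of $\theta$. It traverses each edge of $\theta$ once in each direction, so $t(\lambda)$ is the sum of $t(z)$ over the three cycles of $\theta$. In \eqref{eq:turns}, its turns at the four branching vertices cancel, and six turns at the ends of $h$ remain. Orient $\lambda$ so that $\rot(\lambda)=1$ in the standard model. Then $\rot(\lambda)=s$ in any model in which both ends of $h$ have sign $s$. Define $\bar\lambda$ from $\bar\theta$ in the same way.

Orient $z_{13}$ and $z_{24}$ so that they enter $B$ along the legs $1$ and $2$. Two walks which share a directed edge can be spliced there, and both $t$ and $\rot$ are additive under splicing. Splice $z_{13}$ and $z_{24}$ along $\bar h$. Then splice in $N\geq1$ copies of $\lambda$ along $h$, and $N$ copies of $\bar\lambda$ along $\bar h$. Call the resulting walk $c$.

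By Lemma \ref{lem:lower}, $c$ is followed in the standard model by a braided Legendrian knot $\LL_0$ with $\tb(\LL_0)=f(\LL_0)$. Each edge crossing $\partial B$ is traversed only once, so we may assume that $\LL_0$ agrees with $G$ near $\partial B$. Let $K$ be its knot type.

By \eqref{eq:twelve}, every model satisfies
$$
t(c)=t(z_{13})+t(z_{24})+N\,t(\lambda)+N\,t(\bar\lambda)\leq0 .
$$
Lemmas \ref{lem:normal} and \ref{lem:upper} show that $\tbm(K)=\tb(\LL_0)$. They also show that every maximal $\tb$ realization $\LL$ of $K$ has $\rot(\LL)=\rot(c)$ in some model with $t(c)=0$.

In such a model, $t$ vanishes on $z_{13}$, on $z_{24}$, and on all cycles of $\theta$ and $\bar\theta$. Since $h$ is one of the three paths forming $\theta$, we get $t(h)=0$, and likewise $t(\bar h)=0$. Let $y_i$ be the value of $t$ on the whole leg $i$, from $h$ to $\bar h$. Then
$$y_1+y_3=y_2+y_4=0,\qquad y_i+y_j\leq0\quad(i\neq j).$$
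The four numbers add up to zero, so all six inequalities are equalities, and every $y_i$ is zero. Consequently the four ends of $h$ and $\bar h$ have the same sign, and
$$
\rot(\LL)=\rot(z_{13})+\rot(z_{24})\pm2N .
$$
The knot types and the Thurston--Bennequin invariants of $z_{13}$ and $z_{24}$ are fixed. By Theorem \ref{thm:bennequin}, $|\rot(z_{13})+\rot(z_{24})|\leq C$ for a constant $C$ independent of $N$ and of the model. Thus $|\rot(\LL)|\geq2N-C$.

Now apply $\varrho$ to the parts of $G$, $F$ and $\LL_0$ inside $B$. We obtain a Legendrian graph $G'$ and a Legendrian knot $\LL_0'$, whose knot type $K'$ is a Conway mutant of $K$. The rotation exchanges the ends of each string of $\LL_0\cap B$. To orient $\LL_0'$, we therefore reverse both rotated strings. This preserves the crossing signs and the framing, so $\tb(\LL_0')=\tb(\LL_0)$.

The graph $G'$ has the same description as $G$, with $\varrho(\theta)$ in place of $\theta$. The walk of $\LL_0'$ is again spliced from $z_{13}$, $z_{24}$ and $N$ copies of $\bar\lambda$, but now with $N$ copies of the reverse of $\varrho(\lambda)$. This last walk has rotation number $-1$ in the standard model. Repeating the argument for $G'$ gives $\tbm(K')=\tb(\LL_0')$, and this time the two terms of size $N$ cancel. So $|\rot(\LL')|\leq C$ for every maximal $\tb$ realization $\LL'$ of $K'$. Choosing $2N\geq M+2C$ completes the proof.
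\end{proof}

\end{document}
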